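# The angular distance determines a normal singularity of dimension at least three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a normal complex singularity and $\mathcal P(X)$ the set of prime divisorial valuations centered at its closed point. By Izumi's theorem, $\rho(v,w)=\log(\sup v/w\cdot\sup w/v)$ is a distance on $\mathcal P(X)$. For surfaces this is the angular distance, which detects whether the dual graphs of $X$ are trees but does not detect smoothness. We prove that in dimension at least three it is a complete invariant: every isometry $\mathcal P(X)\to\mathcal P(X')$ comes from a unique isomorphism of the complete local rings. The same holds for isometries between basic open subsets. In particular, the distances between the divisors lying over a single infinitely near point determine the whole singularity.

## Introduction

By a *normal singularity* we mean $X=\operatorname{Spec}R$, where $(R,\mathfrak m)$ is a normal complete Noetherian local $\mathbb C$-algebra with residue field $\mathbb C$. It need not be isolated. Let $\mathcal P(X)$ be the set of vanishing orders along the prime divisors lying over its closed point.

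Płoski [Pł] discovered that the intersection numbers of plane branches satisfy an ultrametric inequality. García Barroso, González Pérez and Popescu-Pampu [GGP] extended it to *arborescent* surface singularities, those whose dual graphs are trees. Together with Ruggiero, they proved the converse [GGPR]. In terms of the *angular distance* $\rho$ of Gignac and Ruggiero [GR], their result reads:

**Theorem.** *A normal surface singularity $X$ is arborescent if and only if $(\mathcal P(X),\rho)$ satisfies the four-point condition of metric trees.*

This raises the question of how much of a singularity is encoded in this metric space. The question makes sense in every dimension. By the theorem of Izumi and Rees [Iz, Re], the *linking number*
$$\beta(v|w):=\sup_{f\in\mathfrak m\setminus 0}\frac{v(f)}{w(f)}$$
of two elements of $\mathcal P(X)$ is finite. One sets
$$\rho(v,w):=\log\big(\beta(v|w)\,\beta(w|v)\big).$$
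On a surface, $\beta(v|w)=\langle v,v\rangle/\langle v,w\rangle$ in the bracket notation of [GGPR], so this is the angular distance (see [GR, §2]).

For surfaces, $\rho$ forgets the analytic structure and even the genera of the exceptional curves (Example 2.9). We show that from dimension three on it forgets nothing.

**Theorem 1.** *Let $X=\operatorname{Spec}R$ and $X'=\operatorname{Spec}R'$ be normal singularities of dimension at least $3$. Every bijective isometry $\mathcal P(X)\to\mathcal P(X')$ has the form $w\mapsto w\circ\theta^{-1}$ for a unique ring isomorphism $\theta\colon R\to R'$. In particular, the isometry group of $\mathcal P(X)$ is $\operatorname{Aut}(R)$.*

Every ring isomorphism induces an isometry, so $\theta$ cannot be required to be $\mathbb C$-linear.

Theorem 1 is a special case of a local statement. A **domain** is a non-empty subset of $\mathcal P(X)$ defined by finitely many inequalities $w(f_i)>w(g_i)$, with $f_i,g_i\in R\setminus0$. Domains form a basis of the usual weak topology. The whole space is a domain. So is the set of valuations centered at a given *infinitely near point*, that is, a closed point of a resolution of $X$.

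**Theorem 2.** *Let $X$ and $X'$ be as above. Every bijective isometry from a domain of $\mathcal P(X)$ to a domain of $\mathcal P(X')$ is induced by a unique ring isomorphism $R\to R'$.*

No continuity for the weak topology is assumed. Theorem 2 has no topological counterpart: the valuations centered at an infinitely near point form the same topological space for all singularities of a given dimension.

**Corollary 3.** *In dimension at least $3$, the metric of any domain determines the dimension, the Hilbert–Samuel function and the class group of $X$. In particular, it detects smoothness. If two normal analytic germs of dimension at least $3$ have isometric domains, and one of them has equations with rational coefficients, then they are biholomorphic.*

Let us situate these results. De Felipe [dF] studied what the topology of valuation spaces remembers at regular points and at normal surface singularities. Linking numbers in higher dimension were studied by Boucksom, Favre and Jonsson [BFJ], and related metrics on filtrations by Qi [Qi]. Theorem 1 is analogous to Royden's theorem on Teichmüller spaces [Ro]. The closest results in algebraic geometry are those of Kollár, Lieblich, Olsson and Sawin [KLOS] and of Castle and O'Gorman [CO], which recover varieties from their Zariski topology. We need a birational statement of that kind, and prove it in Section 1.4.

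The proof is divided into two parts. In Part 1 we recover from $\rho$ the linking numbers, then an exceptional divisor, then the smooth formal hypersurfaces transversal to it. In Part 2 we recover the complete local ring of a very general point of that divisor. We then locate $R$ inside this ring by deforming hypersurfaces.

The arguments use that $\mathbb C$ is uncountable and of characteristic zero. They do not apply to isometries defined only on a ball for $\rho$.

## 1. From angular distances to exceptional divisors

Throughout the proof, $\phi\colon U\to U'$ is an isometry as in Theorem 2. Primes denote objects attached to $X'$.

### 1.1. Charts and tubes

In this section we fix notation and explain how the order on valuations detects their centers.

From now on a **valuation** is a positive multiple of an element of $\mathcal P(X)$, and $\hat U$ is the set of positive multiples of elements of $U$. We write $a\le b$ if $a(f)\le b(f)$ for all $f\in R$. A **model** is a regular scheme, projective and birational over $X$. We fix a model $X_0$ and denote by $\operatorname{ld}(w)$ the log discrepancy of $w$ relative to it. A **very general part** of a complex variety is the complement, in its set of scheme points, of countably many proper closed subsets.

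We will often use the following facts.

- *Chevalley's lemma.* If $(\mathfrak q_j)$ is a decreasing sequence of ideals of $R$ and $M\ge1$, then $\mathfrak q_j\subset\bigcap_i\mathfrak q_i+\mathfrak m^M$ for large $j$.
- *Local Bertini theorem.* If $g$ is a general $\mathbb C$-linear combination of generators of an $\mathfrak m$-primary ideal, then the punctured spectrum of $R/(g)$ is normal [Fl]. It is connected because $\dim R\ge3$ [Gr, XIII.2.1]. Hence $g$ is a prime element.

**Definition 1.1.** A **chart** at $v\in\mathcal P(X)$ is an affine open subset $\operatorname{Spec}C$ of a model dominating $X_0$, together with $x\in C$, such that:

- $E=\{x=0\}$ is a smooth complex variety and $v=\operatorname{ord}_E$;
- $\operatorname{Spec}C[1/x]\to X\setminus\{\mathfrak m\}$ is an open immersion.

Its **tube** $T$ is the set of valuations $w$ having a center $\xi_w\in E$ and satisfying $w(x)=1$. For $g\in R\setminus0$ we put $\tilde g=g/x^{v(g)}\in C$.

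**Lemma 1.2.** *Every $v\in U$ has a chart with the following properties.*

1. *There is $f_0\in\mathfrak m\setminus 0$ such that $T=\{w:\ w\ge v,\ w(f_0)=v(f_0)\}$, and $T\subset\hat U$.*
2. *Any finitely many elements of $C$ have a common denominator in $R$ which is a power of $x$ times a unit of $C$. Hence the order on $T$ may be tested on $C$.*

*Proof.* Take any chart. Choose $f_0$ with $C\subset R[1/f_0]$, divisible by the functions defining $U$. Replace $C$ by $C[1/\tilde f_0]$, which gives (2).

If $w\ge v$ and $w(f_0)=v(f_0)$, then $w\ge v$ on $R[1/f_0]$. It follows that $w(x)=1$ and $w(\tilde f_0)=0$, so $w\in T$. The converse is clear. Such a $w$ agrees with $v$ on all factors of $f_0$, so it lies in $\hat U$. ∎

We always use such charts. Let $D\subset E$ be a prime divisor, and $\hat C_D$ the completed local ring of $C$ at its generic point. A **parameter along $D$** is an element $z$ such that $(x,z)$ is the maximal ideal of $\hat C_D$. For rational $t>0$, let $w_{z,t}\in T$ be the monomial valuation with weights $(1,t)$ on $(x,z)$.

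Suppose that $\xi\in D$ and that $(x,z)$ is the ideal of $D$ in $C_\xi$. The ideals generated by the monomials in $x,z$ of weight at least a given number are primary, so they are the valuation ideals of $w_{z,t}$. Therefore, for $a\in T$ centered on $\operatorname{Spec}C_\xi$,
$$a\ge w_{z,t}\iff a(z)\ge t.\tag{1}$$

**Lemma 1.3.** *Let $E_*\subset E$ be non-empty and stable under generization, and let $T_*$ be the set of elements of $T$ centered in $E_*$. The relation $\xi_a\in\overline{\xi_b}$ is determined by the ordered set $T_*$.*

*Proof.* The least element $v$ is the only one centered at the generic point of $E$. Call two other elements *compatible* if they have a common lower bound in $T_*\setminus\{v\}$.

Compatibility holds exactly when the two centers lie on a common prime divisor of $E$. Indeed, the center of a lower bound is a generization of both centers. Conversely, apply (1) with $t$ small, noting that $w_{z,t}$ does not depend on $z$ for $t\le1$.

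Every proper subvariety of $E$ is an intersection of prime divisors. So $\xi_a\in\overline{\xi_b}$ if and only if every element compatible with $b$ is compatible with $a$. ∎

### 1.2. Rays and hypersurfaces

In this section we show that the growth of linking numbers along the *ray* $(w_{z,t})_t$ detects whether $z=0$ comes from a hypersurface of $X$. The use of multiplier ideals follows [ELS] and [BdFF].

**Lemma 1.4.** *There is $r\in R\setminus0$ with the following property. For every $g\in R\setminus 0$ and $c>0$, some ideal $\mathfrak j\subset R$ satisfies*
$$c\,w(g)-\operatorname{ld}(w)\le w(\mathfrak j)\le c\,w(g)+w(r)\qquad\text{for all valuations }w.$$

*Proof.* Let $\mathcal J$ be the multiplier ideal of $g^c$ on $X_0$. By definition, $w(\mathcal J)\ge c\,w(g)-\operatorname{ld}(w)$. Subadditivity [JM, Appendix A] gives $\mathcal J(g^{Nc})\subset\mathcal J^N$ for all $N$, hence $w(\mathcal J)\le c\,w(g)$.

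Let $H$ be very ample on $X_0$. Relative Kawamata–Viehweg vanishing holds for these schemes [Mu, Theorem A], and gives $H^i(\omega_{X_0}\otimes H^j\otimes\mathcal J)=0$ for $i,j>0$. By Castelnuovo–Mumford regularity, $\mathcal L\otimes\mathcal J$ is globally generated, where $\mathcal L=\omega_{X_0}\otimes H^{\dim X+1}$.

Embed $\mathcal L$ in $\mathcal O_{X_0}$, choose a non-zero $r\in H^0(\mathcal L)\subset R$, and set $\mathfrak j=H^0(\mathcal L\mathcal J)$. ∎

For a parameter $z$ and a valuation $a$, put
$$\delta_z(a)=\inf\{a(h)/\operatorname{ord}_z(h):\ 0\ne h\in R\cap(z)\}\in(0,\infty].$$

**Proposition 1.5.** *We have $\lim_{t\to\infty}\beta(w_{z,t}|a)/t=1/\delta_z(a)$. If $\delta_z(a)<\infty$, then:*

1. *$\mathfrak p=R\cap(z)$ is a prime of height one, and $\operatorname{ord}_z=\operatorname{ord}_{\mathfrak p}$ on $R$;*
2. *some $h\in\mathfrak p$ satisfies $a(h)\le\frac32\delta_z(a)+a(r)$.*

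*Proof.* Since $w_{z,t}\ge t\operatorname{ord}_z$, we have $\beta(w_{z,t}|a)\ge t/\delta_z(a)$.

Let $0<\ell<\limsup\beta(w_{z,t}|a)/t$ and let $j\ge1$ be an integer. For arbitrarily large $t$ there is $g_t\in\mathfrak m\setminus0$ with $w_{z,t}(g_t)\ge\ell t\,a(g_t)$. Lemma 1.4, with $c=(j+\frac14)/(\ell a(g_t))$, gives $h_t\in R$ such that
$$a(h_t)\le(j+\tfrac14)/\ell+a(r),\qquad w_{z,t}(h_t)\ge(j-\tfrac34)t-\operatorname{ld}(v).$$
Here we used $\operatorname{ld}(w_{z,t})=\operatorname{ld}(v)+t$.

The second inequality shows that $h_t\in(z^j,x^{N_t})$ with $N_t\to\infty$. By Chevalley's lemma, some $h\in R\cap(z^j)$ satisfies $a(h)\le(j+\frac14)/\ell+a(r)$. Letting $j\to\infty$ gives the limit formula. Taking $j=1$ and $\ell$ close to $1/\delta_z(a)$ gives assertion 2.

Finally, if $\delta_z(a)<\infty$, then $C\cap(z)$ is a non-zero prime which does not contain $x$ and is contained in the height two prime of $D$. So it has height one. Excellence of $C$ gives assertion 1. ∎

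When $\delta_z$ is finite we also denote it by $\delta_{\mathfrak p}$. If $\mathfrak p=(g)$, then $\delta_{\mathfrak p}(a)=a(g)$.

Let $F\in C_\xi$ be an equation of the strict transform of $\mathfrak p$ at a point $\xi\in E$. Every $h\in R$ is divisible in $C_\xi$ by $x^{v(h)}F^{\operatorname{ord}_{\mathfrak p}h}$. Hence
$$a(F)\le\delta_{\mathfrak p}(a)-\delta_{\mathfrak p}(v)\qquad\text{for }a\in T\text{ centered on }\operatorname{Spec}C_\xi.\tag{2}$$

**Remark 1.6.** The valuation $v$ is a Rees valuation of some $\mathfrak m$-primary ideal, and then also of its product with any other one. Let $\mathfrak c$ be such an ideal. It cuts a non-constant linear system on $E$. By Bertini's theorems, a general $g\in\mathfrak c$ is prime, and $\tilde g$ is a parameter along a prime divisor which is not a fixed component of that system. Thus $\beta(w_{\tilde g,t}|a)/t\to1/a(g)$ for every $a$.

### 1.3. Recovering the linking numbers

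In this section we show that $\rho$ determines $\beta$ up to rescaling of the valuations. The use of points tending to infinity is inspired by Walsh's work on isometries of Hilbert geometries [Wa]. Write $L(a,b)=\log\beta(a|b)$. This function satisfies the triangle inequality.

**Lemma 1.7.** *Let $v$ be a Rees valuation of an $\mathfrak m$-primary ideal $\mathfrak c$, and put $H(a)=L(a,v)+\log(v(\mathfrak c)/a(\mathfrak c))\ge0$. If $H(a)\to0$, then $\rho(a,v)\to0$.*

*Proof.* Rescale $a$ so that $\beta(a|v)=1$. Then $a\le v$ and $a(\mathfrak c)\to v(\mathfrak c)$.

Rees valuations are irredundant. So there are $h\in R$ and integers $N,e\ge1$ with $v(h)=Nv(\mathfrak c)-e$, and $w(h)\ge Nw(\mathfrak c)$ for the other Rees valuations $w$. For $g\in\mathfrak m\setminus0$, the element $g^eh^{v(g)}$ is then integral over $\mathfrak c^{Nv(g)}$. Since $a(h)\le v(h)$, we get
$$a(g)/v(g)\ge1-N\big(v(\mathfrak c)-a(\mathfrak c)\big)/e.\qquad∎$$

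**Lemma 1.8.** *Let $U$ be defined by the inequalities $w(f_i)>w(g_i)$. Let $(w_s)$ be a $\rho$-bounded sequence with $w_s(\mathfrak m)=1$ and $\inf_{i,s}(w_s(f_i)-w_s(g_i))>0$. Let $Q$ be a finite set of valuations and $\eta>0$. Then there is $o\in\hat U$ such that, along a subsequence,*
$$o\le w_s\qquad\text{and}\qquad 0\le L(b,o)-L(b,w_s)\le\eta\quad\text{for }b\in Q.$$

*Proof.* Let $\mathfrak a_m(b)=\{h\in R:b(h)\ge m\}$. Apply Lemma 1.4 to $g\in\mathfrak m\setminus0$ with $c=(m+\operatorname{ld}(b))/b(g)$, and take the infimum over $g$. For every valuation $w$ this gives
$$\frac1{\beta(b|w)}\le\frac{w(\mathfrak a_m(b))}m\le\frac{1+\operatorname{ld}(b)/m}{\beta(b|w)}+\frac{w(r)}m.$$
The $w_s$ are bounded above by a fixed valuation. So the middle term converges to the left one uniformly on the valuations lying below some $w_s$. The numbers $1/\beta(b|w_s)$ are also bounded away from $0$.

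Fix a large $m$. Take a log resolution of $\mathfrak m$, the $f_i$, the $g_i$ and the $\mathfrak a_m(b)$ for $b\in Q$. Along a subsequence, the centers of the $w_s$ lie in the same open stratum, and their values on the components through it converge.

Let $o$ be the monomial valuation at this stratum with rational weights slightly below the positive limits, and with weight $0$ where the limit is $0$. Then $o\le w_s$ for large $s$. Its values on all the resolved ideals are as close as we wish to the limits of those of $w_s$. ∎

**Theorem 1.9.** *Fix $v\in U$ and put $v'=\phi(v)$. Then $\phi$ lifts to a homogeneous bijection $\Phi\colon\hat U\to\hat U'$ which sends $v$ to $v'$ and preserves $\beta$. In particular, $\Phi$ is an isomorphism of ordered sets.*

*Proof.* The quantity $\Delta(a,b)=L(a,b)+L(b,v)-L(a,v)$ is invariant under rescaling. Define $\Delta'$ similarly using $v'$, and write $a'=\phi(a)$, $b'=\phi(b)$. It is enough to prove
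$$\Delta(a,b)\le\Delta'(a',b').\tag{3}$$
Indeed, $\Delta(a,b)+\Delta(b,a)=\rho(a,b)$, so equality follows. One then normalizes $\Phi(a)$ by $L(\Phi a,v')=L(a,v)$.

**A family of rays.** Fix $\epsilon>0$. Choose $\mathfrak c$ as in Remark 1.6 such that
$$\log(a(\mathfrak c)/b(\mathfrak c))\ge L(a,b)-\epsilon.$$
To do so, multiply any such ideal by a high power of $(h)+\mathfrak m^N$, where $a(h)/b(h)$ is close to $\beta(a|b)$ and $N$ is large. By Lemma 1.7, there is $\eta\in(0,\epsilon)$ such that $H\le2\eta$ implies $\rho(\cdot,v)\le\epsilon$.

Take generators $h_0,\dots,h_l$ of $\mathfrak c$ with $h_0$ general, and put $g_s=\sum s^ih_i$ for $s\in\mathbb C$. All but finitely many $g_s$ define rays as in Remark 1.6, along divisors $D_s$. Any $l+1$ of the $g_s$ generate $\mathfrak c$. So each valuation $e$ satisfies $e(g_s)=e(\mathfrak c)$ for all but finitely many $s$, and each divisor occurs only finitely often among the $D_s$.

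Since $\mathbb C$ is uncountable, we can find one integer $t$ and a sequence of distinct values of $s$ for which $w_s=w_{\tilde g_s,t}$ has the following two properties.

- $|L(w_s,e)-\log(t/e(\mathfrak c))|\le\eta$ for $e\in\{a,b,v\}$.
- The images $w'_s$, normalized by $w'_s(\mathfrak m')=1$, satisfy the inequalities defining $U'$ with a uniform margin.

We have $w_s\ge v$, and each $h\in R$ satisfies $w_s(h)=v(h)$ for all but finitely many $s$. Therefore $L(e,w_s)\to L(e,v)$ for every $e$. It follows that
$$\limsup\big(\rho(a,w_s)-\rho(b,w_s)\big)\le-\Delta(a,b)+3\epsilon.\tag{4}$$

**The image of the family.** We have $\rho(v',w'_s)=\rho(v,w_s)\le\log(t/v(\mathfrak c))+\eta$. Apply Lemma 1.8 to $(w_s')$ with $Q=\{a',b',v'\}$, and let $e\in U$ correspond to $o$. Then
$$\rho(e,w_s)=\rho(o,w'_s)\le L(w'_s,v')+L(v',o)\le\rho(v',w_s')+\eta\le\log(t/v(\mathfrak c))+2\eta.$$
On the other hand, $w_s(g_s)\ge t$ gives $\liminf\rho(e,w_s)\ge L(e,v)+\log(t/e(\mathfrak c))$. Thus $H(e)\le2\eta$, and so $\rho(o,v')\le\epsilon$.

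The triangle inequality now gives
$$\rho(a',w'_s)-\rho(b',w'_s)\ge L(a',w'_s)-L(b',w'_s)-L(a',b')\ge-\Delta'(a',b')-2\epsilon.$$
Together with (4), this proves (3). ∎

### 1.4. Homeomorphisms between very general parts of varieties

In this section we prove the birational statement announced in the introduction. Pencils play a similar role in [KLOS].

**Proposition 1.10.** *Let $E,E'$ be smooth affine complex varieties of dimension at least $2$, and $\psi\colon E_*\to E'_*$ a bijection of very general parts which preserves specialization in both directions. After shrinking these parts, $\psi$ is the restriction of an isomorphism of abstract schemes between dense open subsets of $E$ and $E'$.*

*Proof.* Chains of subvarieties show that $E$ and $E'$ have the same dimension $d$, and that $\psi$ preserves dimensions. Embed $E$ in an affine space with general linear coordinates $y_1,\dots,y_l$. Each $y_i$ has irreducible general fibers, and any two are algebraically independent. We shrink $E_*$ so that each map $(y_i,y_j)$, $i\ne j$, is smooth on it.

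**Pencils go to pencils.** The fibers of $y_i$ give uncountably many prime divisors $D'_c$, pairwise disjoint inside $E'_*$. In a Chow variety of a smooth compactification of $E'$, choose an irreducible subvariety $\Gamma$ of minimal dimension containing uncountably many of them. Every proper closed subset of $\Gamma$ contains only countably many. Let $I$ be the incidence variety. It dominates $E'$.

Suppose that $I\to E'$ is not birational. Then $I\times_{E'}I$ has a component $J$, different from the diagonal, which dominates both factors and has dimension $2\dim\Gamma+d-2$. Two distinct prime divisors meet in dimension at most $d-2$, so $J$ dominates $\Gamma\times\Gamma$. A very general pair of members of $\Gamma$ therefore meets inside $E'_*$. Such a pair can be chosen among the $D_c'$, a contradiction.

So $\Gamma$ is a curve, and we get a rational map $y'_i\colon E'\dashrightarrow\Gamma_i$ to its smooth projective model. Each remaining $D'_c$ misses uncountably many fibers inside $E'_*$, so $y'_i$ is constant on it. After shrinking,
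$$y'_i\circ\psi=\iota_i\circ y_i$$
on all closed points of $E_*$, where $\iota_i$ is a bijection between cocountable subsets of $\mathbb P^1$ and $\Gamma_i$.

**The maps $\iota_i$ are field automorphisms.** Fix $j\neq i$. Let $p\in E_*$ be closed, and let $\mu\in PGL_2(\mathbb C)$ satisfy $y_j(p)=\mu(y_i(p))$. Apply $\psi$, then $(y'_i,y'_j)$, to the component through $p$ of $\{y_j=\mu(y_i)\}$. We obtain a curve in $\Gamma_i\times\Gamma_j$ whose two projections are injective outside a countable set. It is therefore the graph of an isomorphism. This isomorphism sends $\iota_i(y_i(p))$ to $\iota_j(y_j(p))$, and it agrees with $\iota_j\mu\iota_i^{-1}$ outside a countable set.

All but countably many $\mu$ arise in this way, so every $\nu\in PGL_2(\mathbb C)$ is a quotient $\mu_1^{-1}\mu_2$ of two of them. Hence $\iota_i\nu\iota_i^{-1}$ agrees outside a countable set with an automorphism $\chi(\nu)$ of $\Gamma_i$. The homomorphism $\chi$ is injective, which forces $\Gamma_i\simeq\mathbb P^1$.

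An injective abstract endomorphism of $PGL_2(\mathbb C)$ is conjugate to one induced by a field embedding [BT]. So, in a suitable coordinate on $\Gamma_i$, $\chi$ is induced by an embedding $\sigma_i\colon\mathbb C\to\mathbb C$.

For fixed $p$, the quotients $\mu_1^{-1}\mu_2$ fill the stabilizer of $y_i(p)$, and their images under $\chi$ fix $\iota_i(y_i(p))$. Thus $\iota_i=\sigma_i$ on $y_i(E_*)$. The image of $\sigma_i$ is cocountable, so $\sigma_i$ is an automorphism.

Finally, $\sigma_j\sigma_i^{-1}$ agrees with a Möbius map outside a countable set. That map commutes with $c\mapsto c+1$ and $c\mapsto2c$, so it is the identity. Hence all the $\sigma_i$ equal one automorphism $\sigma$. The map $(y'_1,\dots,y'_l)$ sends $\psi(p)$ to $\sigma(p)$, so it is birational from $E'$ to the conjugate variety $\sigma(E)$. This proves the assertion for closed points. It follows for the other points by taking closures. ∎

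### 1.5. Recovering an exceptional divisor

In this section we apply Proposition 1.10 to the centers of valuations. We fix charts at $v$ and $v'$ as in Lemma 1.2.

**Proposition 1.11.** *There are very general parts $E_*\subset E$ and $E'_*\subset E'$, and an isomorphism of schemes $\vartheta$ between open subsets containing them, such that $\Phi(T_*)=T'_*$ and $\xi_{\Phi w}=\vartheta(\xi_w)$ for $w\in T_*$.*

*Proof.* For a countable set $Q\subset\hat U$ containing $v$, put
$$T(Q)=\{w\in\hat U:\ \beta(b|w)=\beta(b|v)\text{ for all }b\in Q\}.$$
Its elements satisfy $w\ge v$.

Take $\mathfrak c$ as in Remark 1.6, having $(f_0)+\mathfrak m^N$ as a factor, with $N>v(f_0)$. Put into $Q$ the integer points of the rays of a finite set of general generators of $\mathfrak c$. For $w\in T(Q)$ we get $w(\mathfrak c)=v(\mathfrak c)$, hence $w(f_0)=v(f_0)$. So $T(Q)\subset T$. Enlarge $Q$ so that also $\Phi(T(Q))=T'(\Phi Q)\subset T'$.

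For $w\in T$ we have
$$\frac1{\beta(b|w)}-\frac1{\beta(b|v)}=\inf_{g\in\mathfrak m\setminus0}\left[\frac{w(\tilde g)}{b(g)}+\Big(\frac{v(g)}{b(g)}-\frac1{\beta(b|v)}\Big)\right],$$
and both summands are non-negative. A minimizing sequence for the second summand shows that the infimum vanishes when $\xi_w$ is very general.

If $\xi_{w_2}\in\overline{\xi_{w_1}}$, then $w_1\le Kw_2$ on $C$ for some $K\ge1$. This follows from Izumi's theorem and the semicontinuity of the order in regular rings. So vanishing of the infimum for $w_2$ implies its vanishing for $w_1$.

Thus $T(Q)$ consists of all elements of $T$ centered in a certain set, which is stable under generization and contains a very general part. The same holds on $X'$. By Lemma 1.3, $\Phi$ induces a bijection between these two sets which preserves specialization. Remove countably many proper closed subsets from each side, together with their counterparts, and apply Proposition 1.10. ∎

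In particular $\dim X=\dim X'$. We write this dimension as $d+1$, with $d\ge2$.

### 1.6. Straight valuations

In this section we prove that $\Phi$ preserves sufficiently many rays, together with their integer parameters.

Let $D$ be a prime divisor with generic point in $E_*$, and let $D'$ correspond to it. Then $\Phi$ maps the set $T_D$ of elements of $T$ centered at that generic point onto $T'_{D'}$.

**Definition 1.12.** An element of $T_D$ is **straight** if it has the form $w_{z,t}$. The divisor $D$ is **good** if $\Phi$ maps the straight elements of $T_D$ onto those of $T'_{D'}$.

The elements of $T_D$ are points of the Berkovich open unit disc over $\mathbb C(D)((x))$ (compare [FJ, Chapter 4]). The straight ones correspond to discs containing a rational point. Hence an element of $T_D$ lying below a straight one is straight. Moreover, $w_{z,t}$ is the infimum of two incomparable straight elements exactly when $t$ is an integer. So, if $D$ is good, every parameter $z$ along $D$ has a counterpart $z'$ along $D'$ with
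$$\Phi(w_{z,N})=w_{z',N}\qquad\text{for all integers }N\ge1.\tag{5}$$

**Proposition 1.13.** *Consider a finite-dimensional linear system on $E$ which defines a birational map and whose general member is a prime divisor. Its very general member is good.*

*Proof.* We show that $\Phi$ preserves straightness over a very general member. The same argument applies to $\Phi^{-1}$.

**The shape of a failure.** Suppose that a straight element of $T_D$ has a non-straight image $w'$. Choose a parameter $z\in C'_{D'}$ maximizing $\tau=w'(z)$. This is possible because these values are discrete and bounded. Write $\tau=i/b$ in lowest terms.

The residue of $z^b/x'^i$ is algebraic over $\mathbb C(D')$, since otherwise $w'=w_{z,\tau}$. Let $P\in C'_{D'}[Y]$ be a monic lift of its minimal polynomial. Maximality of $\tau$ gives $b\deg P\ge2$. After strict henselization and adjunction of $x'^{1/b}$,
$$x'^{\,i\deg P}P(z^b/x'^i)=\prod_\gamma(z-\gamma x'^\tau),$$
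where $\gamma$ runs over the roots of $P(Y^b)$. These roots are units with distinct residues, and the factors are Galois conjugate.

An extension of $w'$ gives a value $\tau^+>\tau$ to one factor. Let $w''$ be the restriction of the monomial valuation with weights $(1/b,\tau^+)$ on $(x'^{1/b},z-\gamma x'^\tau)$. It does not depend on $\gamma$, and $w''\le w'$. Therefore $\Phi^{-1}(w'')$ is straight, say equal to $w_{\zeta,t}$ with $\zeta\in C_D$.

There is a proper closed subset $B_D\subset D$ outside which, at corresponding points of $E_*$ and $E'_*$:

- $D$ is smooth with ideal $(x,\zeta)$, and $D'$ has ideal $(x',z)$;
- $P$ has regular coefficients, and the reduction of $P(Y^b)$ has distinct non-zero roots.

Call *type* of the failure the pair formed by $\tau$ and the number of irreducible components of $B_D$.

**Choosing two failures.** There are countably many types. So, if the proposition is false, the members failing with some type $(\tau,k)$ are not contained in a countable union of proper closed subsets of the linear system.

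Choose among them distinct very general members $D_1,\dots,D_{k+1}$, and then a very general $D_0$. Each $D_0\cap D_j$ has a component along which the intersection is generically transversal, and whose generic point lies in $E_*\setminus B_{D_j}$. These components can be taken distinct, so one of them is not contained in $B_{D_0}$. After renumbering, $D_0$ and $D_1$ meet transversally at a closed point $p\in E_*\setminus(B_{D_0}\cup B_{D_1})$.

**The contradiction.** Index the above data by $j=0,1$. Let $\Sigma$ be the set of $a\in T$ centered at $p$ with $a\ge w_{\zeta_j,t_j}$ for both $j$. By (1), any two elements of $\Sigma$ have a common lower bound in $\Sigma$. Indeed, take the monomial valuation with weights $1,t_0,t_1$ on $x,\zeta_0,\zeta_1$ and small weights on the other coordinates.

Let $a\in\Phi(\Sigma)$. Then $a(z_j)\ge\tau$ and $a(P_j(z_j^b/x'^i))>0$. So $a(z_j)=\tau$, and the residue of $z_1/z_0$ is a non-zero complex number $c(a)$. It is characterized by $a(z_1-c(a)z_0)>\tau$. Hence comparable elements have the same $c(a)$, and $c$ is constant on $\Phi(\Sigma)$.

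By Proposition 1.11, $(x',z_0,z_1)$ is part of a coordinate system at $p'=\vartheta(p)$. For any roots $\gamma_0,\gamma_1$, consider the monomial valuation with weights $1/b,\tau_0^+,\tau_1^+$ on
$$x'^{1/b},\qquad z_0-\gamma_0x'^\tau,\qquad z_1-\gamma_1x'^\tau,$$
and weight $1$ on the other coordinates. It restricts to an element $a\in\Phi(\Sigma)$ with $c(a)=\gamma_1(p')/\gamma_0(p')$. There are at least two choices of $\gamma_1$, which contradicts the constancy of $c$. ∎

## 2. From exceptional divisors to local rings

Fix a closed point $p\in E_*$ and put $p'=\vartheta(p)$. Let $(A,\mathfrak n)$ and $(A',\mathfrak n')$ be the complete local rings of the charts at these points. They contain $R$ and $R'$. We construct an isomorphism $A\to A'$, then prove that it maps $R$ onto $R'$.

### 2.1. Hypersurfaces through an infinitely near point

In this section we transport hypersurfaces of $\operatorname{Spec}A$ to $\operatorname{Spec}A'$, up to any finite order.

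Let $v_1=\operatorname{ord}_p$. It has the chart $C[\mathfrak m_p/x]$, whose divisor $E_1\simeq\mathbb A^d$ is the complement of the hyperplane $\{\operatorname{in}x=0\}$ in $\operatorname{Proj}\operatorname{gr}A$. Here $\operatorname{in}$ denotes the initial form. The tube of this chart is $T_1=\{a\in T:a\ge v_1\}$. For $f\in A$, put
$$Z_N(f)=\{a\in T_1:\ a(f)\ge N\}.$$
This set depends only on $f$ modulo $\mathfrak n^N$.

**Definition 2.1.** An element $f\in\mathfrak n\setminus0$ is **admissible** if $\operatorname{in}f$ is irreducible and not proportional to $\operatorname{in}x$.

**Lemma 2.2.** *Let $f$ be admissible and $M>\operatorname{ord}f$. There are prime elements $g\in R$, with $v(g)$ arbitrarily large, such that:*

- *$R/(g)$ is normal outside its closed point;*
- *$\tilde g$ is congruent to a unit times $f$ modulo $\mathfrak n^M$;*
- *$(x,\tilde g)$ is the ideal of a good prime divisor of $E$.*

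*Proof.* Choose $c_0\in C$ congruent to $f$ modulo $\mathfrak n^M$. Choose generators $c_1,\dots,c_l$ of $\mathfrak m_p^M$ whose ratios embed $E\setminus\{p\}$. Clear denominators as in Lemma 1.2, using a large power of $x$, and add generators of a much larger power of $\mathfrak m$. A very general linear combination has the required properties, by Bertini's theorems and Proposition 1.13. ∎

Applied to coordinates, the lemma gives $d$ good divisors meeting transversally at $p$. By (1), $v_1$ is the least element of $T$ centered at $p$ which dominates their valuations $w_{z,1}$. The same description holds at $p'$. So (5) gives
$$\Phi(v_1)=v'_1,\qquad\Phi(T_1)=T'_1.$$

**Proposition 2.3.** *Let $f$ be admissible of order $m$, and $M>m$. There is $f'\in A'$ of order $m$, with $\operatorname{in}x'\nmid\operatorname{in}f'$, such that $\Phi(Z_N(f))=Z_N(f')$ for $1\le N\le M$.*

*Proof.* Take $g$ from Lemma 2.2, with good divisor $D$. Let $z=\tilde g$, and let $z'$ be given by (5). By Proposition 1.5, $\delta_{z'}(\Phi a)=a(g)$ for all $a\in\hat U$. In particular, $z'$ defines a height one prime of $R'$. Let $f'\in C'_{p'}$ be an equation of its strict transform. Inequality (2) gives
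$$\Phi(a)(f')\le a(\tilde g)\qquad\text{for }a\in T\text{ centered on }\operatorname{Spec}C_p.$$

Taking $a$ centered at the other prime divisors through $p$, we see that $f'|_{E'}$ vanishes near $p'$ only on $D'$. Taking $a=w_{z,1}$, we see that $f'$ is a unit times $z'$ along $D'$. Thus $(x',f')$ is the ideal of $D'$ at $p'$. The equalities of sets now follow from (1) and (5).

The order of $f'|_{E'}$ is the multiplicity of $D'$ at $p'$, which is $m$. Also $\operatorname{ord}f'\ge m$, because $v_1\in Z_m(f)$. ∎

**Lemma 2.4.** *Let $f_1,\dots,f_c\in A$, with $c\le d$, have initial forms generating a radical ideal of height $c$. Assume that their zero set $V\subset\mathbb P^d$ has no component at infinity. Let $M\ge2$.*

1. *Every smooth point $q$ of $V\cap E_1$ is the center of an element of $\bigcap Z_M(f_i)$.*
2. *If the centers of the elements of $Z_M(h)\cap\bigcap Z_M(f_i)$ are dense in $V$, then $h\in(f_1,\dots,f_c)+\mathfrak n^M$.*

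*Proof.* By Hensel's lemma there are coordinates $(x,z_1,\dots,z_d)$ such that the $f_i$ vanish on the curve $z=0$, and this curve has tangent direction $q$. The monomial valuation with weights $(1,M,\dots,M)$ proves assertion 1.

If assertion 2 fails, modify $h$ by an element of $(f_1,\dots,f_c)$ so that $\operatorname{ord}h<M$ and $\operatorname{in}h$ does not vanish identically on $V$. A valuation of $T_1$ centered outside $\{\operatorname{in}h=0\}$ gives $h$ the value $\operatorname{ord}h$. This contradicts the hypothesis. ∎

**Corollary 2.5.** *There is a graded ring isomorphism $\iota\colon\operatorname{gr}A\to\operatorname{gr}A'$ which describes the action of $\Phi$ on closed centers in $E_1$. In Proposition 2.3, $\operatorname{in}f'$ is proportional to $\iota(\operatorname{in}f)$, and the ideal $(f')+\mathfrak n'^M$ is uniquely determined.*

*Proof.* By Lemma 1.3, $\Phi$ induces a bijection between the closed points of $E_1$ and $E'_1$. Proposition 2.3 with $m=1$, $M=2$ shows that it maps affine hyperplanes onto affine hyperplanes, and so does its inverse. Since $d\ge2$, it is semi-affine, by the fundamental theorem of affine geometry. This defines $\iota$. The other assertions follow from Lemma 2.4. ∎

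### 2.2. The local ring of an infinitely near point

In this section we adapt the classical proof of the fundamental theorem of projective geometry [EA]. It applies because three general forms of degree $t$ have no syzygy of degree less than $t$.

**Lemma 2.6.** *Let $\alpha$ be a ring automorphism of $A/\mathfrak n^{2t}$ fixing the ideal $(f)$ for every admissible $f$ of order $t$. Then $\alpha$ is the identity modulo $\mathfrak n^t$.*

*Proof.* Let $h$ be a unit, and let $f,g$ be general of order $t$. They are linearly independent over $A/\mathfrak n^t$. Each of $f$, $g$, $f+g$ is multiplied by a unit under $\alpha$, so the three units agree modulo $\mathfrak n^t$. Considering $f+hg$ then gives $\alpha(h)\equiv h$. Units generate the ring. ∎

**Theorem 2.7.** *There is a ring isomorphism $\theta\colon A\to A'$, preserving admissibility, such that $\Phi(Z_N(f))=Z_N(\theta f)$ for all admissible $f$ and all integers $N\geq1$.*

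*Proof.* Fix $t\ge2$. Put $\Lambda=A/\mathfrak n^t$ and $W=\mathfrak n^t/\mathfrak n^{2t}$. For elements of $W$, the word *general* refers to their initial forms. Each admissible $f\in W$ of order $t$ has a counterpart $f'\in W'$, determined up to a unit by $\Phi(Z_{2t}(f))=Z_{2t}(f')$. We write $\sim$ for equality up to a unit.

The counterparts of a general triple are linearly independent over $\Lambda'$, since their initial forms are a regular sequence. For a general pair, the inclusion $Z_{2t}(f)\cap Z_{2t}(g)\subset Z_{2t}(f+g)$ and Lemma 2.4 give
$$(f+g)'=uf'+u_1g'.\tag{6}$$
Comparing initial forms shows that $u$ and $u_1$ are units.

**An additive map.** Fix a general $e\in W$, and a counterpart $e'$ with $\operatorname{in}e'=\iota(\operatorname{in}e)$. For general $f$, let $\Theta f\sim f'$ be the unique element with $(e+f)'\sim e'+\Theta f$. Its initial form is $\iota(\operatorname{in}f)$.

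Let $(f,g)$ be general. Apply (6) to $(e+f)+g$ and to $(e+g)+f$. By independence,
$$(e+f+g)'\sim e'+\Theta f+\Theta g.$$
Since $\Theta(f+g)\in\Lambda'f'+\Lambda'g'$, it follows that $\Theta(f+g)=\Theta f+\Theta g$.

For arbitrary $f\in W$, the difference $\Theta(f+g)-\Theta g$ is independent of the general element $g$. To see this, expand $\Theta(f+g_1+g_2)$ in two ways. This difference defines an additive map $W\to W'$ which agrees with $\Theta$ on general elements. We denote it by the same letter.

**A ring isomorphism.** Let $h\in\Lambda$ be a unit. For general $f$ we have $\Theta(hf)=h'\Theta f$ with $h'\in\Lambda'$. Additivity and independence show that $h'$ does not depend on $f$, and then the identity holds on all of $W$.

The elements $h$ for which such an $h'$ exists form a subring containing the units, hence all of $\Lambda$. We obtain a ring homomorphism $\theta_t\colon\Lambda\to\Lambda'$. The same construction for $\Phi^{-1}$, with base elements $e'$ and $e$, gives the inverses of $\Theta$ and $\theta_t$.

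**The action on hypersurfaces.** Let $h$ be admissible of order less than $t$, with counterpart $h'$ modulo $\mathfrak n'^t$. Let $q$ be a general point of $\{\operatorname{in}h=0\}$. As in Lemma 2.4, take a smooth curve in $\{h=0\}$ with tangent $q$, and the associated valuation $a$ with weights $(1,2t,\dots,2t)$.

The forms of degree $t$ vanishing at $q$ make up a hyperplane which varies with $q$. So we can choose a general $f\in W$ vanishing on the curve. Choose also a general $g\in W$ with $\operatorname{in}g(q)\ne0$. The element $f+hg$ has the same initial form as $f$, and $a\in Z_{2t}(f)\cap Z_{2t}(f+hg)$.

Therefore $\Phi(a)$ is at least $2t$ on both $\Theta f$ and $\Theta f+\theta_t(h)\Theta g$, while it equals $t$ on $\Theta g$. Hence $\Phi(a)\in Z_t(\theta_th)\cap Z_t(h')$. Lemma 2.4 gives $\theta_t(h)\in(h')$. By symmetry, $\theta_t$ maps the ideal $(h)$ onto $(h')$.

By Lemma 2.6, all the $\theta_s$ with $s\ge2t$ agree modulo $\mathfrak n^t$. Their limit is the required isomorphism. ∎

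### 2.3. The local ring of the singularity

In this section we identify $A$ with $A'$ through $\theta$ and prove that the subrings $R$ and $R'$ coincide. The idea is to deform a hypersurface using $R'$, and to differentiate the equations of the deformed hypersurfaces in $R$.

Let $f$ be admissible of order $m$. Then $z=f/x^m$ is a parameter along the divisor $\{\operatorname{in}f=0\}$ of $E_1$. On $A$, $\operatorname{ord}_z$ is the order of divisibility by the prime $f$. We write $\delta_f$ for $\delta_z$, and $\delta'_f$ for the analogous function on $X'$. By (1), $w_{z,N}$ is the least element of $Z_{m+N}(f)$. So Theorem 2.7 and Proposition 1.5 give
$$\delta_f(a)=\delta'_f(\Phi a)\qquad\text{for all admissible }f\text{ and all }a\in\hat U.\tag{7}$$

We will use the following consequence of the Lipman–Sathaye theorem [LS, Theorem 2], applied to general Noether normalizations. *If $B=\mathbb C[[y_1,\dots,y_l]]/J$ is a domain of codimension $c$, then every $c\times c$ Jacobian minor of elements of $J$ multiplies the normalization of $B$ into $B$.*

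**Theorem 2.8.** *One has $R=R'$ inside $A$.*

*Proof.* Fix $h\in\mathfrak m'$ and an integer $m\ge1$. By Lemma 2.2 there is a prime $g\in R$ such that $f=\tilde g$ is admissible of order $m$, $v(g)>2v(r)$, and $R/(g)$ is normal outside its closed point. We have $R\cap fA=(g)$. We first prove that $h$ modulo $f$ lies in the normalization of $R/(g)$. Let $N>m$ be large.

**Step 1. Deformations coming from $R'$.** By (7), $\mathfrak p'=R'\cap fA$ is a height one prime. By (2) and (7), its strict transform has multiplicity at most $v_1(g)-v(g)=m$ at $p'$. So $f$ is an equation of that strict transform.

Choose $\eta\in(R':\mathfrak p')\setminus R'$. Multiply it by a high power of an element of $\mathfrak m'\setminus\mathfrak p'$, so that $v'(\eta)>0$ and $\epsilon:=f\eta\in\mathfrak n^N$. Note that $f\nmid\epsilon$. For a sequence $s=(s_0,s_1,\dots)$ in the coefficient field $\mathbb C\subset R$, put
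$$f_s=f+\epsilon\sum_{j\ge0}s_jh^j.$$
This element is admissible, with the same initial form as $f$.

Suppose that the $s_j$ are integers, so that $k=\sum s_jh^j$ belongs to $R'$. If $b\in R'$ has order $i$ along $\mathfrak p'$, then $b(1+k\eta)^i$ belongs to $R'$ by normality. It is divisible by $f_s^i$ in $A$ and has the same $v'$-value as $b$. Hence, by (7),
$$\delta_{f_s}(v)=\delta'_{f_s}(v')\le\delta'_f(v')=v(g).$$
By Proposition 1.5, for every integer sequence $s$ there is a pair $(G,u)\in R\times A$ with
$$G=uf_s,\qquad v(G)<2v(g).\tag{8}$$

**Step 2. Differentiation.** Now regard the $s_j$ as indeterminates, and put $K=\mathbb C(s_0,s_1,\dots)$. Modulo $\mathfrak m^M$ and $\mathfrak n^M$, the equation $G=uf_s$ is a finite linear system in $(G,u)$. Its coefficients are polynomials in finitely many $s_j$.

For large $M$, solvability of the truncation of (8) means that the rank increases when one adds the linear equations $v(G)\ge2v(g)$. The two generic ranks are attained simultaneously at some integer point. So each truncation of (8) is solvable over $K$. The truncated solution spaces are finite-dimensional, hence satisfy the Mittag-Leffler condition. Therefore (8) has a formal solution with coefficients in $K$.

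This solution has countably many coefficients. Specialize the $s_j$ to complex numbers which are algebraically independent over a countable field of definition of these coefficients. Then (8) still holds. Differentiating with respect to $s_j$ before specializing gives $\partial_jG=u\epsilon h^j+f_s\partial_ju$. Thus, for this complex sequence $s$,
$$u\epsilon h^j\in R+f_sA\qquad\text{for all }j\ge0.\tag{9}$$

**Step 3. A denominator of bounded order.** Write $R=\mathbb C[[y]]/I$, with $I$ of height $c-1$. By the Jacobian criterion for $R/(g)$, some $c\times c$ Jacobian minor of $g$ and $c-1$ elements of $I$ does not lie in $(g)$. As a function of $g$, this minor is a derivation $\mathcal D$ of $R$.

By the Artin–Rees lemma in $R/(g)$, there is $M_0$, independent of $N$, such that
$$q\notin(g)+\mathfrak m^{v(g)}\ \Longrightarrow\ q\,\mathcal Dg\notin(g)+\mathfrak m^{M_0}.$$
Fix $M>\max(M_0,2v(g))$. By Chevalley's lemma, for $N$ large we have
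$$\mathfrak p_s:=R\cap f_sA\subset R\cap(fA+\mathfrak n^N)\subset(g)+\mathfrak m^M.$$
So $G\equiv gq$ modulo $\mathfrak m^M$, and (8) gives $v(q)<v(g)$. It follows that
$$\mathcal DG\notin(g)+\mathfrak m^{M_0}.$$

In particular $\mathcal DG\notin\mathfrak p_s$. So $G$ has order one along the height one prime $\mathfrak p_s$, which means that $f_s\nmid u$. Also $f_s\nmid\epsilon$, since otherwise $f_s$ would divide $f$, and then $f$ would divide $\epsilon$.

By (9), $h$ modulo $f_s$ lies in the fraction field of $R/\mathfrak p_s$, and its powers have a common denominator. So it lies in the normalization. The Lipman–Sathaye theorem now gives
$$\mathcal DG\cdot h^j\in R+f_sA\subset R+fA+\mathfrak n^N\qquad\text{for all }j.$$

**Step 4. Passing to the limit.** Consider the ideals
$$\{b\in R:\ bh^j\in R+fA+\mathfrak n^N\text{ for all }j\}.$$
They decrease with $N$, and by Step 3 none is contained in $(g)+\mathfrak m^{M_0}$. By Chevalley's lemma their intersection contains some $b\notin(g)$. The same lemma shows that $R+fA$ and $R$ are closed in $A$. Thus $bh^j\in R+fA$ for all $j$. So $h$ modulo $f$ lies in the normalization of $R/(g)$.

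Since $R/(g)$ is normal outside its closed point, the quotient of its normalization by $R/(g)$ embeds in $H^1_{\mathfrak m}(R/(g))\subset H^2_{\mathfrak m}(R)$. As $\dim R>2$, local duality provides a non-zero $b_0\in R$ annihilating $H^2_{\mathfrak m}(R)$. It depends on neither $h$ nor $m$. We obtain
$$b_0h\in R+fA\subset R+\mathfrak n^m.$$
Letting $m\to\infty$ gives $b_0\mathfrak m'\subset R$.

Hence, for $0\ne h\in\mathfrak m'$ and any $k\in R'$, all the elements $b_0hk^j$ lie in $R$. Since $R$ is normal, $k\in R$. Thus $R'\subset R$, and equality follows by symmetry. ∎

### 2.4. End of the proof and the case of surfaces

In this section we check that the isomorphism just constructed induces $\phi$ on all of $U$. We then show that the hypothesis on the dimension is necessary.

*Proof of Theorems 1 and 2.* **Uniqueness.** Let $q\in E$ be a closed point, and let $\alpha\in\operatorname{Aut}(R)$ fix every valuation centered at $q$. The regular local ring $C_q$ is the intersection of the rings of these valuations. So $\alpha$ preserves $C_q$ and extends to its completion. There it fixes every principal ideal, because these valuations detect divisibility. By Lemma 2.6, $\alpha$ is the identity. Since $T\subset\hat U$, this proves uniqueness.

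**Existence.** Let $\theta_p\colon R\to R'$ be given by Theorem 2.8. For $a\in\hat U$, put $a^\sharp=\Phi(a)\circ\theta_p$. By (7), $a(g)=a^\sharp(g)$ whenever $g\in R$ is prime and $\tilde g$ is admissible.

Choose an $\mathfrak m$-primary ideal $\mathfrak c$ with $\mathfrak cA=x^\lambda\mathfrak n$ for some $\lambda$. Let $h\in\mathfrak m$ satisfy $\tilde h(p)\ne0$, and put $\mathfrak b=(h)+\mathfrak m^N$ with $N$ large. General elements $g$ of $\mathfrak c$ and of $\mathfrak{cb}$ are prime, and $\tilde g$ is admissible of order one. So $a$ and $a^\sharp$ agree on both ideals, hence on $\mathfrak b$. Letting $N\to\infty$, we get
$$a(h)=a^\sharp(h)\qquad\text{whenever }\tilde h(p)\ne0.\tag{10}$$
By Lemma 1.2, they also agree on all elements of $C$ not vanishing at $p$.

Suppose that $a$ is centered at a closed point $q\ne p$ of $E$. Choose $u\in C$ with $u(q)=0\ne u(p)$, so that $a^\sharp(u)=a(u)>0$. Given $y\in C\setminus0$, take $j$ large and $c\in\mathbb C$ such that $y+cu^j$ does not vanish at $p$. Then
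$$a(y)=a(y+cu^j)=a^\sharp(y+cu^j)=a^\sharp(y).$$
Thus $\theta_p$ induces $\Phi$ on all valuations centered at $q$.

By the uniqueness argument, $\theta_p$ does not depend on $p\in E_*$. Given any $h\in\mathfrak m\setminus0$, we may therefore choose $p$ with $\tilde h(p)\neq0$. Now (10) gives $a=a^\sharp$ for every $a\in\hat U$. ∎

*Proof of Corollary 3.* The listed invariants depend only on the ring $R$. Suppose that $R=\mathbb C[[y]]/I$, with $I$ generated by series with rational coefficients. The substitution $y_i\mapsto\theta(y_i)$ defines a surjective homomorphism of $\mathbb C$-algebras $R\to R'$. It is an isomorphism because the Hilbert–Samuel functions agree. Formally isomorphic analytic germs are biholomorphic [MA]. ∎

**Example 2.9.** Let $X$ be the cone over a smooth projective curve $\Gamma$, polarized by a line bundle of degree $e$. Its natural resolution has exceptional curve $\Gamma$, with $\Gamma^2=-e$. Normalize valuations to take the value $1$ on a local equation of $\Gamma$.

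If $v$ and $w$ are centered at the same closed point $p\in\Gamma$, then
$$\langle v,w\rangle=\frac1e+\langle v,w\rangle_p,$$
where the last bracket is that of the smooth surface germ at $p$. Otherwise $\langle v,w\rangle=1/e$.

So the metric space $\mathcal P(X)$ depends only on $e$, and every permutation of the points of $\Gamma$ lifts to an isometry. For $e=1$ and any genus, $\mathcal P(X)$ is isometric to $\mathcal P(\mathbb C^2,0)$. Theorems 1 and 2 and Corollary 3 therefore all fail in dimension two.
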